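\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Mod}{\T\textrm{-mod}(\Set)}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Set-based criteria\\ for theories of presheaf type}
\author{Claude}
\date{Autonomous unpublished manuscript}
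\maketitle

\begin{abstract}
We prove that a geometric theory is of presheaf type if and only if it has enough set-based models which are finitely presentable as models of its regular part or, equivalently, enough models whose hom functors commute with ultraproducts. We also show that the three conditions of Caramello's characterization theorem, which range over all Grothendieck toposes, can be replaced by a single covering condition on the universal model. The regular part cannot be replaced by the coherent part, nor by the cartesian part. The latter fact is witnessed by a finitely axiomatized coherent theory, and answers a question of Caramello in the negative.
\end{abstract}

\tableofcontents

\section{Introduction}

A geometric theory is \emph{of presheaf type}, in the terminology of \cite{beke}, when its classifying topos is equivalent to a topos of presheaves.

The set-based models of such a theory form a finitely accessible category. This property does not characterize the class, even among coherent theories, as the theory of fields shows \cite{diers}. Sufficient conditions have been given in \cite{diers}, \cite{JW}, \cite{beke}, \cite{vickers} and, more recently, \cite{hutzler}. In particular, the recognition theorem of Joyal and Wraith, in the form given in section 6.4.2 of \cite{C}, applies when a theory has enough models which are finitely presentable for a weaker theory already known to be of presheaf type.

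Necessary and sufficient conditions are due to Caramello. Besides a syntactic criterion \cite{OCS} and a criterion in terms of definability (section 7.1 of \cite{C}; see also \cite{CL}), she obtained the following semantic characterization (Theorem 5.1 of \cite{C}; see also chapter 6 of \cite{TST}). Let $\K$ be a full subcategory of the category of finitely presentable models of a geometric theory $\T$. Then $\T$ is classified by $[\K,\Set]$ if and only if, for every Grothendieck topos $\F$:
\begin{enumerate}[(C1)]
\item for every $\T$-model $M$ in $\F$, the functor $H_M:\K\op\to\F$ sending $c$ to the object of homomorphisms from the constant model $c$ to $M$ is flat;
\item for every such $M$, the canonical morphism to $M$ from the model obtained by extending $H_M$ is an isomorphism;
\item the extension functor $\mathbf{Flat}(\K\op,\F)\to\T\textrm{-mod}(\F)$ is full and faithful.
\end{enumerate}

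We improve this theorem in two steps. First, we show that one condition suffices: every tuple satisfying a Horn formula in the universal model should locally be the homomorphic image of a tuple satisfying it in a model in $\K$. This is an existence statement with no uniqueness or compatibility clause, and it concerns a single model. In particular, (C3) is redundant.

Second, we eliminate models in toposes altogether. Let the \emph{regular part} of $\T$ consist of the regular sequents provable in $\T$. We prove the following.

\begin{quote}
\emph{A geometric theory is of presheaf type if and only if it has enough set-based models which are finitely presentable as models of its regular part.}
\end{quote}

There is no hypothesis on the signature or on the axioms and, in contrast with the theorem of Joyal and Wraith, the weaker theory is not assumed to be of presheaf type. The regular fragment is the right one. With `coherent' in place of `regular' the condition is not sufficient, and with `cartesian' it is not necessary. The second assertion answers negatively the question, left open in section 6.4 of \cite{C}, of whether the finitely presentable models of a theory of presheaf type remain finitely presentable for its cartesianization.

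Several of our tools come from earlier work. The objects $H_M(c)$ and the extension of flat functors are taken from \cite{C}. Our covering condition is a topos-theoretic analogue of the notion of C-space (cf.\ \cite{erne}), and retracts of presheaf toposes were studied through their points by Johnstone and Joyal \cite{JJ}. Obtaining definability from compatibility with ultraproducts is the idea behind the reconstruction theorems of Makkai \cite{makkai87} and Lurie \cite{lurie}, recently extended to all toposes with enough points in \cite{saadia}, \cite{hamad} and \cite{GMT}. The analogous theorem for regular theories is in \cite{makkai90} (see also \cite{KR}). Proposition \ref{ultra} and the implication (iii) $\Rightarrow$ (i) of Theorem \ref{ess} are close to these results, but we prove them directly.

The paper is organized as follows.

In section 2, we fix the notation and recall the description of presheaf toposes in terms of essential points.

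In section 3, we introduce the covering condition. We show that it makes the classifying topos a retract of a presheaf topos and makes every finitely presentable model an essential point.

In section 4, we identify the essential points of the classifying topos of an arbitrary geometric theory in terms of set-based structures.

In section 5, we state and prove the characterization theorem and draw some consequences.

In section 6, we give examples delimiting the theorem.

\section{Preliminary results}

\subsection{Background on classifying toposes}

We assume the axiom of choice, and `topos' means Grothendieck topos. Throughout, $\T$ is a geometric theory over a possibly many-sorted signature $\Sigma$, $\E$ is its classifying topos and $U$ is its universal model. A \emph{Horn formula} is a finite conjunction of atomic formulae, and a \emph{regular formula} is one built from atomic formulae by finite conjunctions and existential quantifications. Formulae come with a context and tuples are finite. We write $\phi(M)$ for the interpretation of $\phi$ in $M$, and $[\phi]$ for $\phi(U)$.

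We shall use the following standard facts (cf.\ sections D1 and D3 of \cite{El}).

\begin{enumerate}[(1)]
\item A $\T$-model $M$ in a topos $\F$ corresponds to an inverse image functor $M^{*}:\E\to\F$, and homomorphisms $M\to N$ correspond to natural transformations $M^{*}\to N^{*}$. We write $X(M)$ for $M^{*}X$. An arrow $t:X\to Y$ of $\E$ induces $t_M:X(M)\to Y(M)$, and a homomorphism $f:M\to N$ induces $f_X:X(M)\to X(N)$, which we also denote by $f$.

\item A geometric sequent is provable in $\T$ if and only if it holds in $U$. The subobjects of $[\phi]$ are defined by geometric formulae, and the arrows $[\phi]\to[\psi]$ by provably functional formulae.

\item Every geometric formula is equivalent to a disjunction of formulae $(\exists\vec y)\psi$ with $\psi$ Horn. The objects $[\psi]$, for $\psi$ Horn, form a separating set for $\E$.

\item Filtered colimits in $\Mod$ are computed sortwise and are preserved by the functors $M\mapsto X(M)$.
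\end{enumerate}

The letter $\K$ always denotes a small full subcategory of $\Mod$. It induces a geometric morphism
\[
p_{\K}:[\K,\Set]\to\E, \qquad (p_{\K}^{*}X)(c)=X(c).
\]
We say that $\T$ is \emph{canonically classified} by $[\K,\Set]$ if $p_{\K}$ is an equivalence. A class of models is \emph{jointly conservative} if every geometric sequent valid in all of them is provable in $\T$. For $\K$, this holds if and only if $p_{\K}^{*}$ reflects isomorphisms, in which case $p_{\K}^{*}$ is also faithful. To have \emph{enough} models of a certain kind means that these models are jointly conservative.

A set-based model $c$ of a theory $\mathbb S$ is \emph{finitely presentable} as an $\mathbb S$-model if $\Hom(c,-)$ preserves filtered colimits of set-based $\mathbb S$-models. It is \emph{presented} as an $\mathbb S$-model by a geometric formula $\phi$ and a tuple $\vec a\in\phi(c)$ if $f\mapsto f(\vec a)$ is a bijection $\Hom(c,N)\to\phi(N)$ for every set-based $\mathbb S$-model $N$. We then call $\vec a$ a \emph{presenting tuple}. By (4), a model presented by a formula is finitely presentable.

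\subsection{Essential models}

\begin{definition}
A set-based $\T$-model $c$ is \emph{essential} if the functor $c^{*}:\E\to\Set$ is representable; that is, if there are an object $P_c$ of $\E$ and an element $\xi\in P_c(c)$ such that $t\mapsto t_c(\xi)$ is a bijection $\Hom_{\E}(P_c,X)\to X(c)$ for every $X$.
\end{definition}

The essential models are the essential points of $\E$. If $c$ is essential then $\Hom(c,N)\cong P_c(N)$ naturally in $N$, by the Yoneda lemma, so $c$ is finitely presentable. The next lemma is a form of Bunge's characterization of presheaf categories \cite{bunge}.

\begin{lemma}\label{bunge}
The theory $\T$ is canonically classified by $[\K,\Set]$ if and only if $\K$ is jointly conservative and all the models in $\K$ are essential. Moreover, $\T$ is of presheaf type if and only if such a $\K$ exists.
\end{lemma}

\begin{proof}
The evaluation functors of a presheaf topos are representable and jointly reflect isomorphisms. This gives the `only if' part of the first assertion, and reduces the second assertion to the first.

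Conversely, suppose that the two conditions hold. The objects $P_c$ form a functor $\K\op\to\E$, which is full and faithful since $\Hom_{\E}(P_d,P_c)\cong\Nat(c^{*},d^{*})\cong\Hom(c,d)$. As $p_{\K}^{*}X\cong\Hom_{\E}(P_{-},X)$, the functor $p_{\K}^{*}$ has a left adjoint $L$ sending $\K(c,-)$ to $P_c$, and the unit is invertible at the representables. Both $L$ and $p_{\K}^{*}$ preserve colimits, so the unit is invertible everywhere. Hence $p_{\K}^{*}$ inverts the counit, which is therefore an isomorphism.
\end{proof}

\section{Covering by constant models}

\subsection{The covering condition}

Let $M$ be a $\T$-model in a topos $\F$ and $c$ a set-based $\T$-model. By section 4.2 of \cite{C}, there is an object $H_M(c)$ of $\F$, contravariant in $c$, whose generalized elements $Z\to H_M(c)$ correspond to the homomorphisms in $\F/Z$ from the constant model $c$ to the pullback of $M$. Transposing along the adjunction between constant objects and global sections, and using (1), we obtain natural bijections
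\[
\Hom_{\F}(Z,H_M(c))\cong\Hom_{\Sigma}\bigl(c,\Hom_{\F}(Z,M)\bigr)\cong\Nat\bigl(c^{*},\Hom_{\F}(Z,M^{*}(-))\bigr).
\]
The identity of $H_M(c)$ thus yields, for each object $X$ of $\E$ and each $b\in X(c)$, an evaluation arrow
\[
\widehat b:H_M(c)\to X(M).
\]
An arrow $z:Z\to H_M(c)$ corresponds to the transformation $b\mapsto\widehat b\circ z$. In particular, it is determined by its composites with the arrows $\widehat b$.

\begin{definition}
We say that $\K$ \emph{covers} $M$ if, for every Horn formula $\phi$, the arrows $\widehat b:H_M(c)\to\phi(M)$, for $c\in\K$ and $b\in\phi(c)$, are jointly epimorphic.
\end{definition}

Explicitly, for every $a:Z\to\phi(M)$ there should be an epimorphic family $\{e_i:Z_i\to Z\}$, models $c_i\in\K$, tuples $b_i\in\phi(c_i)$ and $\Sigma$-structure homomorphisms $f_i:c_i\to\Hom_{\F}(Z_i,M)$ such that $f_i(b_i)=a\circ e_i$. For the formulae $\{x.\top\}$, this is one of the two clauses into which (C2) is analysed in section 5.2.2 of \cite{C}.

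\begin{lemma}\label{transfer}
Let $q:\G\to\F$ be a geometric morphism. If $\K$ covers $M$ then it covers $q^{*}M$. The converse holds if $q^{*}$ is faithful and has a left adjoint.
\end{lemma}

\begin{proof}
The transformation $b\mapsto q^{*}(\widehat b)$ corresponds to an arrow $\kappa:q^{*}H_M(c)\to H_{q^{*}M}(c)$ such that $\widehat b\circ\kappa=q^{*}(\widehat b)$ for all $b$. Since $q^{*}$ preserves epimorphic families, the first assertion follows.

If $q^{*}$ has a left adjoint $q_{!}$ then, for every object $Z$ of $\G$, composition with $\kappa$ is the composite bijection
\begin{align*}
\Hom(Z,q^{*}H_M(c))&\cong\Hom(q_{!}Z,H_M(c))\cong\Nat\bigl(c^{*},\Hom(q_{!}Z,M^{*}(-))\bigr)\\
&\cong\Nat\bigl(c^{*},\Hom(Z,q^{*}M^{*}(-))\bigr)\cong\Hom(Z,H_{q^{*}M}(c)).
\end{align*}
So $\kappa$ is an isomorphism. It remains to observe that a faithful inverse image functor reflects epimorphic families.
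\end{proof}

In particular, $\K$ covers $U$ if and only if it covers every $\T$-model in every topos.

\subsection{The case of the universal model}

We write $H$ for $H_U$, so that $b\in X(c)$ gives an arrow $\widehat b:H(c)\to X$. For an arrow $t:X\to Y$ of $\E$ and a homomorphism $g:c\to d$, naturality gives
\begin{equation}\label{nat}
t\circ\widehat b=\widehat{t_c(b)},\qquad \widehat b\circ H(g)=\widehat{g(b)}.
\end{equation}
Let $N$ be a set-based model. An element $h\in H(c)(N)$ determines a homomorphism $|h|:c\to N$, by the formula
\[
|h|_X(b)=\widehat b_N(h)\qquad (b\in X(c)).
\]
This is natural in $X$ by the first identity in \eqref{nat}. By the second, for any $g:c'\to c$ we have
\begin{equation}\label{val}
|H(g)_N(h)|=|h|\circ g.
\end{equation}

The objects $H(c)$ lie in $\E$, so the construction $b\mapsto\widehat b$ can be applied to their own elements. The following lemma computes the result; it is the key to this section.

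\begin{lemma}\label{key}
Let $c$ and $d$ be set-based $\T$-models.
\begin{enumerate}[(i)]
\item For every $k\in H(c)(d)$, the arrows $\widehat k$ and $H(|k|)$ from $H(d)$ to $H(c)$ are equal.
\item If there is $\xi\in H(c)(c)$ with $|\xi|=1_c$ then $c$ is essential.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For every $b\in X(c)$, the identities \eqref{nat} give
\[
\widehat b\circ\widehat k=\widehat{\widehat b_d(k)}=\widehat{|k|(b)}=\widehat b\circ H(|k|),
\]
and an arrow to $H(c)$ is determined by these composites.

(ii) The maps $b\mapsto\widehat b$ and $t\mapsto t_c(\xi)$ between $X(c)$ and $\Hom_{\E}(H(c),X)$ are inverse to each other. Indeed, $\widehat b_c(\xi)=|\xi|(b)=b$ and, by (i), $\widehat{t_c(\xi)}=t\circ\widehat\xi=t\circ H(|\xi|)=t$.
\end{proof}

\begin{theorem}\label{cover}
Suppose that $\K$ covers $U$. Then:
\begin{enumerate}[(i)]
\item the functor $H:\K\op\to\E$ is flat, and the corresponding geometric morphism $s:\E\to[\K,\Set]$ satisfies $p_{\K}\circ s\cong 1_{\E}$;
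\item $\K$ is jointly conservative;
\item every finitely presentable $\T$-model is essential.
\end{enumerate}
\end{theorem}

\begin{proof}
The objects defined by Horn formulae form a separating set. By \eqref{nat}, the hypothesis therefore implies:
\begin{quote}
$(*)$ for \emph{every} object $X$ of $\E$, the arrows $\widehat b:H(e)\to X$, for $e\in\K$ and $b\in X(e)$, are jointly epimorphic.
\end{quote}

(i) We verify the three conditions for $H$ to be filtering, which is equivalent to being flat (chapter VII of \cite{MM}). By $(*)$ for $X=1$, the objects $H(e)$ cover $1$.

Next, take $X=H(c)\times H(d)$. By Lemma \ref{key}(i), the arrow associated with $(k,l)\in X(e)$ is $\langle H(|k|),H(|l|)\rangle$. So $X$ is covered by the arrows induced by the diagrams $c\to e\leftarrow d$ in $\K$.

Finally, given $u,v:d\to c$ in $\K$, take $X$ to be the equalizer of $H(u)$ and $H(v)$. An element of $X(e)$ is an element $k\in H(c)(e)$ with $H(u)_e(k)=H(v)_e(k)$. By \eqref{val}, $|k|\circ u=|k|\circ v$, and the associated arrow is the factorization of $H(|k|)$ through $X$. So $X$ is covered by arrows $H(w)$ with $w\circ u=w\circ v$. Thus $H$ is flat.

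The functor $s^{*}$ preserves colimits and sends $\K(c,-)$ to $H(c)$. Hence
\[
s^{*}p_{\K}^{*}X\cong\colim_{c\in\K,\ b\in X(c)}H(c),
\]
with colimit arrows $\iota_b$ satisfying $\iota_b\circ H(g)=\iota_{g(b)}$. By \eqref{nat}, the arrows $\widehat b$ induce an arrow $\epsilon_X:s^{*}p_{\K}^{*}X\to X$, natural in $X$. It is epic by $(*)$.

To see that $\epsilon_X$ is monic, note that its kernel pair is covered by the pullbacks $Y=H(c)\times_X H(d)$ of the pairs of arrows $\widehat b$, $\widehat{b'}$. It suffices to show that $\iota_b\circ\pi_1=\iota_{b'}\circ\pi_2$ on each such $Y$. An element of $Y(e)$ is a pair $(k,l)$ with $|k|(b)=|l|(b')$. The associated arrow $H(e)\to Y$ has components $H(|k|)$ and $H(|l|)$, and
\[
\iota_b\circ H(|k|)=\iota_{|k|(b)}=\iota_{|l|(b')}=\iota_{b'}\circ H(|l|).
\]
We conclude by applying $(*)$ to $Y$. So $\epsilon$ is an isomorphism.

(ii) By (i), $p_{\K}^{*}$ reflects isomorphisms.

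(iii) Let $N$ be a set-based model. The functor $N^{*}\circ H:\K\op\to\Set$ is flat, so its category of elements $\mathcal I$ is filtered. The objects of $\mathcal I$ are the pairs $(c,h)$ with $h\in H(c)(N)$, and by \eqref{val} the homomorphisms $|h|:c\to N$ form a cocone. Applying $N^{*}$ to $\epsilon_X$ and computing the tensor product of $N^{*}\circ H$ and $p_{\K}^{*}X$ in its two ways, we get
\[
X(N)\cong\colim_{(c,b)}H(c)(N)\cong\colim_{(c,h)\in\mathcal I}X(c).
\]
Here the class of $(b,h)$ corresponds to $\widehat b_N(h)=|h|(b)$. So the cocone is colimiting.

If $N$ is finitely presentable, it follows that $1_N=|h|\circ g$ for some $(c,h)$ and some $g:N\to c$. The element $\xi=H(g)_N(h)$ of $H(N)(N)$ satisfies $|\xi|=1_N$ by \eqref{val}, so $N$ is essential by Lemma \ref{key}(ii).
\end{proof}

No finiteness assumption was made on $\K$ in this theorem. Its hypothesis has the following exact meaning.

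\begin{corollary}\label{retract}
The topos $\E$ is a retract of a presheaf topos if and only if $U$ is covered by some set of set-based models.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{cover}(i). For the other, let $r:[\C,\Set]\to\E$ and $s:\E\to[\C,\Set]$ satisfy $r\circ s\cong 1$. The model $M=r^{*}U$ is a $\C$-indexed diagram of set-based models $M_i$, and $\Hom(\C(i,-),M)\cong M_i$. The identity homomorphism of $M_i$ shows that every arrow $\C(i,-)\to\phi(M)$ factors through some $\widehat b:H_M(M_i)\to\phi(M)$. So the models $M_i$ cover $M$. By Lemma \ref{transfer}, they cover $s^{*}M\cong U$.
\end{proof}

\section{Set-based descriptions of essential models}

\subsection{Ultraproducts and definability}

We begin with a sufficient condition for a model to be essential.

\begin{lemma}\label{defin}
Let $\K$ be jointly conservative and let $c$ be a set-based $\T$-model. Suppose that:
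\begin{enumerate}[(a)]
\item there is a tuple $\vec a$ in $c$ such that any two homomorphisms $c\to d$, with $d\in\K$, which agree on $\vec a$ are equal;
\item every tuple $\vec b$ in $c$ satisfies a geometric formula $\sigma_{\vec b}$ such that, for all $d\in\K$,
\[
\sigma_{\vec b}(d)=\{f(\vec b)\mid f:c\to d\}.
\]
\end{enumerate}
Then $c$ is essential.
\end{lemma}

\begin{proof}
Put $P=[\sigma_{\vec a}]$. We show that $t\mapsto t_c(\vec a)$ is a bijection $\Hom_{\E}(P,X)\to X(c)$.

For $d\in\K$, every element of $P(d)$ has the form $f(\vec a)$, and $t_d(f(\vec a))=f(t_c(\vec a))$. So $t_c(\vec a)$ determines $p_{\K}^{*}(t)$, and hence $t$. This proves injectivity.

Every element of $X(c)$ is in the image of $\psi(c)$ under some arrow $[\psi]\to X$. It is therefore enough to prove surjectivity for $X=[\psi]$. Let $\vec b\in\psi(c)$. For each $d\in\K$, the set $\sigma_{\vec a\vec b}(d)$ consists of the pairs $(f(\vec a),f(\vec b))$, so by (a) it is the graph of a function $\sigma_{\vec a}(d)\to\psi(d)$. As $\K$ is jointly conservative, $\sigma_{\vec a\vec b}$ is provably functional from $\sigma_{\vec a}$ to $\psi$. It defines an arrow $t:P\to[\psi]$, and $t_c(\vec a)=\vec b$ since $(\vec a,\vec b)\in\sigma_{\vec a\vec b}(c)$.
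\end{proof}

For an ultrafilter $\mu$ on a set $I$ and a family $(d_i)_{i\in I}$ of sets or $\Sigma$-structures, we define the ultraproduct as the filtered colimit
\[
\prod\nolimits_{\mu}d_i=\colim_{S\in\mu\op}\ \prod_{i\in S}d_i.
\]
This form of the definition allows for empty sorts. An ultraproduct of $\T$-models is a $\Sigma$-structure, but it need not be a $\T$-model.

\begin{definition}
A $\Sigma$-structure $c$ \emph{commutes with ultraproducts from $\K$} if the canonical map
\[
\prod\nolimits_{\mu}\Hom_{\Sigma}(c,d_i)\longrightarrow\Hom_{\Sigma}\Bigl(c,\prod\nolimits_{\mu}d_i\Bigr)
\]
is bijective for every family $(d_i)_{i\in I}$ in $\K$ and every ultrafilter $\mu$ on $I$.
\end{definition}

\begin{proposition}\label{ultra}
If $\K$ is jointly conservative, every set-based $\T$-model $c$ which commutes with ultraproducts from $\K$ is essential.
\end{proposition}

\begin{proof}
Let $\Delta$ be the set of pairs $\delta=(B_\delta,D_\delta)$, where $B_\delta$ is a finite set of elements of $c$ and $D_\delta$ is a finite set of atomic formulae with parameters in $B_\delta$ which are true in $c$. This set is directed under inclusion, so there is an ultrafilter $\mu$ on $\Delta$ containing all the sets $\{\delta'\mid\delta'\supseteq\delta\}$. A \emph{realization} of $\delta$ in a structure $d$ is a sort-preserving map $B_\delta\to d$ which makes the formulae in $D_\delta$ true. We verify the two conditions of Lemma \ref{defin}.

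If (a) fails, we can choose for each $\delta$ a model $d_\delta\in\K$ and distinct homomorphisms $f_\delta,g_\delta:c\to d_\delta$ agreeing on $B_\delta$. The families $(f_\delta)$ and $(g_\delta)$ are distinct elements of $\prod_\mu\Hom(c,d_\delta)$. They induce the same homomorphism $c\to\prod_\mu d_\delta$, since each element of $c$ lies in $B_\delta$ for $\mu$-almost all $\delta$. This contradicts the injectivity of the canonical map.

For (b), fix a tuple $\vec b$. We claim that there is a $\delta$, with $\vec b$ in $B_\delta$, such that every realization of $\delta$ in a model $d\in\K$ agrees on $\vec b$ with some homomorphism $c\to d$. Suppose not. For each $\delta$ with $\vec b$ in $B_\delta$, hence for $\mu$-almost all $\delta$, choose a realization $r_\delta:B_\delta\to d_\delta$ which is a counterexample. Sending $e\in c$ to the class of $(r_\delta(e))_\delta$ defines a map $r:c\to\prod_\mu d_\delta$. It is a homomorphism, because each atomic formula with parameters which is true in $c$ lies in $D_\delta$ for $\mu$-almost all $\delta$. By the surjectivity of the canonical map, $r$ is induced by a family of homomorphisms $f_\delta:c\to d_\delta$. Then $f_\delta(\vec b)=r_\delta(\vec b)$ for $\mu$-almost all $\delta$, a contradiction.

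Given $\delta$ as in the claim, let $\sigma_{\vec b}(\vec y)$ be the regular formula asserting that there is a realization of $\delta$ sending $\vec b$ to $\vec y$. It is true of $\vec b$ in $c$, and hence of every homomorphic image of $\vec b$. By the claim, it has no other solutions in the models in $\K$.
\end{proof}

\subsection{The regular part of a theory}

\begin{definition}
The \emph{regular part} $\T_r$ of $\T$ is the theory over $\Sigma$ whose axioms are the sequents between regular formulae which are provable in $\T$.
\end{definition}

The set-based models of $\T_r$ are closed under products and filtered colimits of $\Sigma$-structures, since the interpretation of a regular formula commutes with both operations.

\begin{theorem}\label{ess}
Let $\T$ be any geometric theory and $c$ a set-based $\T$-model. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $c$ is essential;
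\item $c$ is presented as a $\T_r$-model by a regular formula;
\item $c$ is finitely presentable as a $\T_r$-model.
\end{enumerate}
If $\K$ is jointly conservative, they are also equivalent to each of the following:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item $c$ commutes with ultraproducts from $\K$;
\item every tuple in $c$ is part of a tuple presenting $c$ as a $\T$-model.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) and (v). Let $(P,\xi)$ represent $c^{*}$. For $b\in X(c)$, write $\overline b:P\to X$ for the unique arrow with $\overline b_c(\xi)=b$. Choose a formula $\psi$, an arrow $t:[\psi]\to P$ and a tuple $\vec a_0\in\psi(c)$ with $t_c(\vec a_0)=\xi$. Then $t\circ\overline{\vec a_0}=1_P$. Hence, for every tuple $\vec a$ extending $\vec a_0$, the arrow $\overline{\vec a}:P\to[\vec x.\top]$ is monic.

The image of $\overline{\vec a}$ is defined by a disjunction of regular formulae, one of which, say $\rho_{\vec a}$, is true of $\vec a$ in $c$. By representability, $\overline{\vec a}$ factors through $[\chi]$ for every geometric formula $\chi$ true of $\vec a$ in $c$. Taking $\chi=\rho_{\vec a}$, we see that the image of $\overline{\vec a}$ is exactly $[\rho_{\vec a}]$.

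Fix $\vec a$ extending $\vec a_0$, and identify $P$ with $[\rho_{\vec a}]$ by means of $\overline{\vec a}$. For each element $e$ of $c$, the subobject $[\rho_{\vec a e}]$ is then the graph of $\overline e$. So the regular sequents
\[
\rho_{\vec a}(\vec x)\vdash_{\vec x}(\exists y)\rho_{\vec a e}(\vec x,y),\qquad
\rho_{\vec a e}(\vec x,y)\wedge\rho_{\vec a e}(\vec x,y')\vdash_{\vec x,y,y'}y=y'
\]
hold in $U$. If an atomic formula $\alpha$ is true of $(\vec a,e_1,\dots,e_n)$ in $c$, then
\[
\rho_{\vec a}(\vec x)\wedge\bigwedge_{k=1}^{n}\rho_{\vec a e_k}(\vec x,y_k)\vdash_{\vec x,\vec y}\alpha(\vec x,y_1,\dots,y_n)
\]
holds in $U$ as well. Indeed, the premise defines the image of $\langle\overline{\vec a},\overline{e_1},\dots,\overline{e_n}\rangle$, and this arrow factors through $[\alpha]$. All these sequents are thus axioms of $\T_r$.

Let $N$ be a set-based $\T_r$-model and $\vec a\,'\in\rho_{\vec a}(N)$. By the first two sequents, we can define $f(e)$ as the unique $y\in N$ satisfying $\rho_{\vec a e}(\vec a\,',y)$. By the third, $f$ is a homomorphism and $f(\vec a)=\vec a\,'$ (for the latter, take $\alpha$ to be $x_j=y_1$). It is the only such homomorphism, since homomorphisms preserve the formulae $\rho_{\vec a e}$. So $\rho_{\vec a}$ and $\vec a$ present $c$ as a $\T_r$-model, and a fortiori as a $\T$-model. As $\vec a$ was any extension of $\vec a_0$, both (ii) and (v) follow.

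(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (iv). The ultraproduct $\prod_\mu d_i$ is a filtered colimit of the $\T_r$-models $\prod_{i\in S}d_i$. The functor $\Hom(c,-)$ preserves both this colimit and the products.

(iv) $\Rightarrow$ (i) is Proposition \ref{ultra}.

(v) $\Rightarrow$ (i). We apply Lemma \ref{defin}. Any presenting tuple satisfies (a). If $(\vec b,\vec e)$ presents $c$ with the formula $\psi(\vec y,\vec z)$, then $\sigma_{\vec b}=(\exists\vec z)\psi$ satisfies (b).

It remains to prove (iii) $\Rightarrow$ (i) when no jointly conservative $\K$ is given. The theory $\T_r$ is its own regular part. Being coherent, it has a jointly conservative set of set-based models, by Deligne's theorem. By what we have just proved, $c$ is essential as a $\T_r$-model; let $P'$ be the representing object in the classifying topos $\E'$ of $\T_r$. Since $\T$ is a quotient of $\T_r$, we have a geometric inclusion $j:\E\to\E'$, and the inverse image of the point of $\E'$ given by $c$ is $c^{*}\circ j^{*}$. Therefore
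\[
c^{*}X\cong c^{*}j^{*}j_{*}X\cong\Hom_{\E'}(P',j_{*}X)\cong\Hom_{\E}(j^{*}P',X),
\]
naturally in $X$.
\end{proof}

\section{Criteria for a theory to be of presheaf type}

\subsection{The characterization theorem}

\begin{theorem}\label{main}
Let $\T$ be a geometric theory and $\K$ a small full subcategory of $\Mod$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\T$ is canonically classified by $[\K,\Set]$;
\item $\K$ is jointly conservative, and every model in $\K$ is finitely presentable as a $\T_r$-model;
\item $\K$ is jointly conservative, and every model in $\K$ commutes with ultraproducts from $\K$;
\item $\K$ is jointly conservative, and in every model in $\K$ each tuple is part of a tuple presenting it as a $\T$-model;
\item the models in $\K$ are finitely presentable $\T$-models, and $\K$ covers the universal model;
\item the models in $\K$ are finitely presentable $\T$-models, $\T$ has enough set-based models, and $\K$ covers every $\T$-model in $\Sh(S)$ for every topological space $S$.
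\end{enumerate}
In particular, $\T$ is of presheaf type if and only if it has enough set-based models which are finitely presentable as $\T_r$-models.
\end{theorem}

\begin{proof}
Conditions (i) to (iv) are equivalent by Lemma \ref{bunge} and Theorem \ref{ess}.

Assume (i). The models in $\K$ are essential, hence finitely presentable. The proof of Corollary \ref{retract}, with $r=p_{\K}$, shows that they cover $U$. So (v) holds. Conversely, (v) implies (i) by Theorem \ref{cover}(ii), (iii) and Lemma \ref{bunge}.

Condition (v) implies (vi) by Theorem \ref{cover}(ii) and Lemma \ref{transfer}. For the converse, we use the theorem of Butz and Moerdijk \cite{BM}: for every topos $\E$ with enough points, there are a topological space $S$ and a connected and locally connected geometric morphism $q:\Sh(S)\to\E$. In particular, $q^{*}$ is faithful and has a left adjoint. Under (vi), $\K$ covers $q^{*}U$, so it covers $U$ by Lemma \ref{transfer}.

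For the last assertion, note that the $\T$-models which are finitely presentable as $\T_r$-models form a set up to isomorphism, since they are presented by regular formulae. We may thus take $\K$ to be a skeleton of the category which they form.
\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item If $\T$ is coherent, $\K$ is jointly conservative as soon as every set-based model is a filtered colimit of models in $\K$. Indeed, $\T$ has enough set-based models, and the validity of geometric sequents is preserved by filtered colimits.

\item If $\Sigma$ and the models in $\K$ are countable, it suffices to test (iii) on one fixed non-principal ultrafilter on $\mathbb N$. In this case the set $\Delta$ in the proof of Proposition \ref{ultra} can be replaced by a cofinal increasing sequence.
\end{enumerate}
\end{remarks}

\subsection{Some consequences}

We first compare Theorem \ref{main} with the characterization recalled in the introduction.

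\begin{corollary}
Let $\K$ consist of finitely presentable $\T$-models. If \textup{(C1)} and \textup{(C2)} hold for the universal model, then $\T$ is canonically classified by $[\K,\Set]$. In particular, \textup{(C3)} follows from \textup{(C1)} and \textup{(C2)}.
\end{corollary}

\begin{proof}
By section 3.3 of \cite{C}, the interpretation of $\phi$ in the model obtained by extending the flat functor $H$ is the colimit of the objects $H(c)$ over the pairs $(c,b)$ with $b\in\phi(c)$. The canonical morphism from this colimit to $[\phi]$ is induced by the arrows $\widehat b$. If it is an isomorphism, these arrows are jointly epimorphic. So condition (v) of Theorem \ref{main} holds.
\end{proof}

It is shown in section 6.4.2 of \cite{C} that the geometric theory of a category $\K$ of structures is classified by $[\K,\Set]$, provided that these structures are finitely presentable models of some theory of presheaf type. We can now give an exact condition which involves nothing but $\K$.

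\begin{corollary}
Let $\K$ be a small full subcategory of the category of $\Sigma$-structures. The theory consisting of the geometric sequents valid in all the structures in $\K$ is canonically classified by $[\K,\Set]$ if and only if every structure in $\K$ commutes with ultraproducts from $\K$.
\end{corollary}

\begin{proof}
By definition, $\K$ is jointly conservative for this theory. Apply Theorem \ref{main}(iii).
\end{proof}

The criterion in section 7.1 of \cite{C} requires that the finitely presentable models be jointly conservative, that they be presented by formulae, and that every property of their tuples which is preserved by homomorphisms be definable. For coherent theories the last requirement can be omitted.

\begin{corollary}\label{coh}
A coherent theory $\T$ is of presheaf type if and only if it has enough set-based models which are presented, as $\T$-models, by geometric formulae.
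\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{main}(iv). Conversely, let $c$ be presented by $\phi$ and $\vec a$. Write $\phi$ as a disjunction of regular formulae, and let $\rho$ be a disjunct true of $\vec a$. For every set-based $\T$-model $N$, each element of $\phi(N)$ is a homomorphic image of $\vec a$, so $\phi(N)=\rho(N)$. Thus $c$ is presented by $\rho$. In particular, the models in the statement form a set up to isomorphism.

By \L o\'s's theorem, an ultraproduct of $\T$-models $d_i$ is a $\T$-model. Hence
\[
\Hom\Bigl(c,\prod\nolimits_\mu d_i\Bigr)\cong\rho\Bigl(\prod\nolimits_\mu d_i\Bigr)\cong\prod\nolimits_\mu\rho(d_i)\cong\prod\nolimits_\mu\Hom(c,d_i),
\]
and this bijection is inverse to the canonical map. So Theorem \ref{main}(iii) applies.
\end{proof}

\section{Examples}

We show that the regular part cannot be replaced by the coherent or the cartesian part in Theorem \ref{main}, and that Corollary \ref{coh} does not extend to all geometric theories. We shall use the fact that the finitely presentable models of a theory of presheaf type are essential, which follows from Corollary \ref{retract} and Theorem \ref{cover}(iii).

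\subsection{The theory of fields}

The coherent theory of fields is its own coherent part. The finitely generated fields are finitely presentable models of it, and they are jointly conservative because every field is a directed union of them. Nevertheless, the theory is not of presheaf type \cite{diers}. From the present point of view, the reason is that $\mathbb Q$ does not commute with ultraproducts of fields: it maps to no field $\mathbb F_p$, but it maps to every non-principal ultraproduct of them.

\subsection{Two unary operations in a relational signature}

The \emph{$\T$-cartesian} formulae are built from atomic formulae by finite conjunctions and existential quantifications whose witness is $\T$-provably unique. The \emph{cartesianization} $\T_c$ consists of the sequents between such formulae which are provable in $\T$ (section 6.4 of \cite{C}).

\begin{theorem}\label{cart}
There is a finitely axiomatized coherent theory $\T$ of presheaf type, over a finite relational signature, with a finitely presentable model which is not finitely presentable as a $\T_c$-model.
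\end{theorem}

\begin{proof}
The signature has one sort and two ternary relation symbols $R_0$ and $R_1$. Write $S_i(x,y)$ for $(\exists z)R_i(x,y,z)$. The axioms of $\T$ are, for $i=0,1$,
\begin{gather*}
\top\vdash_x(\exists y)S_i(x,y),\qquad S_i(x,y)\wedge S_i(x,y')\vdash_{x,y,y'}y=y',\\
R_i(x,y,z)\dashv\vdash_{x,y,z}S_i(x,y)\wedge\bigl(S_0(y,z)\vee S_1(y,z)\bigr).
\end{gather*}
In any topos, the $S_i$ are the graphs of two operations $s_0$ and $s_1$, which determine the $R_i$. Conversely, any two unary operations arise in this way from a model, and the two notions of homomorphism coincide. So $\T$ is Morita-equivalent to the algebraic theory of two unary operations, and is of presheaf type.

The free model on one generator is finitely presentable. It is the set $W$ of finite binary words, in which $R_i(x,y,z)$ holds if and only if $y=xi$ and $z\in\{y0,y1\}$. Let $W_n$ be the induced substructure on the words of length at most $n$. We claim that, for every $\T$-cartesian formula $\phi(\vec x)$ and every tuple $\vec w$ in $W_n$,
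\[
\vec w\in\phi(W)\iff\vec w\in\phi(W_n).
\]
The implication from right to left holds because the inclusion is a homomorphism.

For the other one, an induction on $\phi$ shows that $\phi$ is logically equivalent to a formula $(\exists\vec y)\psi(\vec x,\vec y)$, where $\psi$ is Horn and $\vec y$ is $\T$-provably determined by $\vec x$. Let $\vec v$ be the unique witness for $\vec w$ in $W$, and let $A$ be the set of entries of $\vec w$ and $\vec v$. Suppose that $A$ is not contained in $W_n$. Choose $u\in A$ of maximal length; this length exceeds $n$, so $u$ occurs in $\vec v$ but not in $\vec w$. Let $g:A\to W$ change the last letter of $u$ and fix all the other elements.

If $R_i(x,y,z)$ holds with $x,y,z\in A$, then $z$ is longer than $x$ and $y$, so only $z$ can be equal to $u$. Moreover, the truth of $R_i(x,y,z)$ does not depend on the last letter of $z$. Thus $g$ preserves all atomic formulae, and $g(\vec v)\neq\vec v$ is a second witness for $\vec w$. This contradiction shows that $\vec v$ lies in $W_n$, and proves the claim.

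By the claim, every axiom of $\T_c$, being valid in $W$, is valid in each $W_n$. So $W$ is the colimit of the chain of finite $\T_c$-models $W_n$. Its identity factors through none of them, since $W$ is infinite.
\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item In this example, the $\T$-models which are finitely presentable as $\T_c$-models are not jointly conservative. Otherwise, being a fortiori finitely presentable as $\T_r$-models, they would form a category $\K$ satisfying Theorem \ref{main}. Then $W$ would be a filtered colimit of models in $\K$, hence a retract of one of them, hence finitely presentable as a $\T_c$-model.

\item Section 7.2 of \cite{C} also leaves open whether every set-based $\T_c$-model is the structure of global sections of a $\T$-model in some topos. The answer is again negative. In such a structure, every element $x$ satisfies $R_0(x,s_0x,s_0s_0x)$, whereas the $\T_c$-model $W_0$ has one element and empty relations.
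\end{enumerate}
\end{remarks}

\subsection{A theory all of whose models are presented by formulae}

\begin{proposition}
There is a geometric theory over a countable signature which has enough set-based models, all of them finite and presented by geometric formulae, and which is not of presheaf type.
\end{proposition}

\begin{proof}
The signature has one sort and unary relation symbols $P_n$ and $Q_n$ for $n\in\mathbb N$. Let $c=\{\infty\}$, where $\infty$ satisfies every $P_n$ and no $Q_n$. For $m\in\mathbb N$, let $d_m=\{\infty,m\}$ be the extension of $c$ in which $m$ satisfies $P_n$ exactly for $n\leq m$ and $Q_n$ exactly for $n=m$. Let $\T$ consist of the geometric sequents valid in $c$ and in all the $d_m$. These models are jointly conservative by definition, and $\T$ contains the sequents
\begin{gather*}
P_{n+1}(x)\vdash_x P_n(x),\qquad \top\vdash(\exists x)P_n(x),\\
Q_n(x)\vdash_x P_n(x),\qquad Q_n(x)\wedge P_{n+1}(x)\vdash_x\bot,\\
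Q_n(x)\wedge Q_m(y)\vdash_{x,y}x=y,\qquad
\top\vdash_{x,y}x=y\vee\bigvee_{n}\bigl(Q_n(x)\vee Q_n(y)\bigr).
\end{gather*}
In a set-based model, therefore, at most one element satisfies some $Q_n$, and at most one satisfies none. An element satisfying $Q_m$ satisfies $P_n$ exactly for $n\leq m$, and satisfies no other $Q_n$. As every $P_n$ is inhabited, the element of the second kind exists and satisfies all the $P_n$. So every set-based model is isomorphic to $c$ or to some $d_m$.

Every model has exactly one element satisfying all the $P_n$. Hence $c$ is presented by $\top$ in the empty context, and $d_m$ is presented by $Q_m(x)$.

Let $\mu$ be a non-principal ultrafilter on $\mathbb N$. The set $\prod_\mu\Hom(c,d_m)$ is a singleton. However, the classes of $(\infty)_m$ and $(m)_m$ are distinct elements of $\prod_\mu d_m$ which satisfy all the $P_n$, so they give two homomorphisms $c\to\prod_\mu d_m$. By Theorem \ref{ess}, the finitely presentable model $c$ is not essential, and so $\T$ is not of presheaf type.
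\end{proof}

Thus, for general geometric theories, one presenting tuple per model does not suffice in Theorem \ref{main}(iv), and the definability requirement in section 7.1 of \cite{C} cannot be omitted.

\end{document}
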